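\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Coset Multicoding for State-Dependent\\ Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolte, \"Ozg\"ur and Permuter found the capacity region of the injective deterministic Z-interference channel whose interfering transmitter knows the state noncausally. In this paper, we allow interference in both directions and an independent state at each transmitter. We give a single-letter capacity region, with an exponential strong converse, for all injective channels in which each receiver is of one of two types. A receiver of the first type knows the state of its own transmitter and may be noisy. A receiver of the second type has no state information, and its interference is added over a finite field by a user with a symmetry that every linear user has. The result contains the Z-channel theorem and the theorem of El Gamal and Costa. We then show that the hypothesis cannot be dropped. The formula fails for addition modulo $4$, and unrestricted injective deterministic channels with states approximate the capacity region of every two-user interference channel. Finally, we determine within $3.6$ bits the capacity region of a Gaussian interference channel in which one user's signals depend arbitrarily on a finite state known only to its transmitter.
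\end{abstract}

\section{Introduction}
Single-letter capacity results for the two-user discrete memoryless interference channel (DM-IC) are confined to a few classes of channels. The Han--Kobayashi region \cite{HK} gives the answer for the injective deterministic channels of El Gamal and Costa \cite{EC} and for certain semideterministic channels \cite{CM}. It falls short of capacity for some channels in which one link is noiseless \cite{NXY}. Less is known when there is a state that only a transmitter observes. The closest result to ours is due to Kolte, \"Ozg\"ur and Permuter \cite[Theorem 3]{KOP}. It gives the capacity region of an injective deterministic channel in which only transmitter~1 causes interference and only transmitter~1 has a state.

Our first result removes both restrictions for a large class of channels. An example is the two-sided channel
\begin{equation}\label{eq:lin}
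Y_1=v(X_1,S)+\mathsf{A}X_2,\qquad Y_2=t(X_1,S)+\mathsf{B}X_2
\end{equation}
over a finite field. Here $\mathsf A,\mathsf B$ are arbitrary matrices, $v,t$ are arbitrary functions, and $S$ is known only to transmitter~1.

The new difficulty is at receiver~1. In the Z-channel it sees the multicoded word exactly, so it has no use for the state. With a second cross link, decoding an i.i.d.\ multicodeword together with the interference wastes part of the output on the bin index. We instead confine each interference sequence to a coset of a linear code. The receiver reduces its output modulo the code of the other user, which removes the interference. Its transmitter then performs Gelfand--Pinsker coding \cite{GP} on the quotient. We show that this achieves the same rates as giving the state to the receiver.

Our second result concerns the statement one would like best, namely that the same formula holds for every injective deterministic channel. We disprove it with a channel over $\mathbb Z_4$. We also show that a solution of the unrestricted problem would solve the general DM-IC to any accuracy. Last, we extend the first result to a Gaussian model, up to a constant gap.

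Inner bounds and special-regime capacity results for other state-dependent interference channels appear in \cite{ZJC,SDLS}, and the semideterministic broadcast channel with state is solved in \cite{LW}. We know of no earlier capacity result for \eqref{eq:lin}. Several of our tools are borrowed. Linear codes were used against defects and noise in \cite{Hee}, and their advantage with distributed states was shown in \cite{PZ}. Turning hash values into shared randomness follows \cite{YAG}. Our converse combines the entropy bounds of \cite{EC,KOP} with change of measure \cite{TW} and wringing \cite{Due}. An exponential strong converse under strong interference was proved in \cite{KK}. The comparison of a Gaussian channel with a deterministic one is in the spirit of \cite{BT}.

\subsection*{Organization}
Section~\ref{sec:model} defines the channels. The capacity theorem is in Section~\ref{sec:main}, and Section~\ref{sec:limits} treats channels outside its scope. Section~\ref{sec:gauss} gives the Gaussian extension, and Section~\ref{sec:disc} lists what remains open. Two coding lemmas are proved in the Appendix.

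\section{Model}\label{sec:model}
Throughout, $j\in\{1,2\}$ and $k=3-j$. Logarithms are to base $2$, and $x^+=\max(x,0)$. Alphabets are finite except in Section~\ref{sec:gauss}.

\subsection{Injective State-Dependent Interference Channel}
The states $S_1^n,S_2^n$ are independent i.i.d.\ sequences with pmfs $p_1,p_2$. User $j$ creates the interference $T_j=t_j(X_j,S_j)$. The channel is memoryless, and given the inputs and states the outputs are independent with laws $w_j(y_j|x_j,s_j,t_k)$.

We always assume that the channel is \emph{injective}: for each $(x_j,s_j)$, different values of $t_k$ give output laws with disjoint supports. Thus $T_k$ is a function of $(X_j,S_j,Y_j)$. The channel is \emph{deterministic} if $w_1,w_2$ take only the values $0$ and $1$.

A code has independent uniform messages $M_j\in[1:\lceil2^{nR_j}\rceil]$, encoders $x_j^n(M_j,S_j^n)$ and decoders $\hat m_j(Y_j^n)$. It \emph{succeeds} if both messages are decoded correctly. The capacity region $\mc C$ is the closure of the set of rate pairs at which the probability of success can tend to one.

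\subsection{Informed and Additive Receivers}
Receiver $j$ is \emph{informed} if $S_j$ is a function of $Y_j$. This includes the case of constant $S_j$. Receiver $j$ is \emph{additive} if the following two conditions hold.
\begin{itemize}
\item[(A1)] $\mc Y_j$ is a vector space over a prime field, $\mc T_k$ is a subspace, and $Y_j=V_j+T_k$, where $V_j$ is an arbitrary function of $(X_j,S_j)$.
\item[(A2)] For each $u\in\mc T_k$ there are permutations $x\mapsto x^u$, $s\mapsto s^u$, $y\mapsto y^u$ of $\mc X_k,\mc S_k,\mc Y_k$ such that
\[
p_k(s^u)=p_k(s),\quad t_k(x^u,s^u)=t_k(x,s)+u,\quad w_k(y^u|x^u,s^u,t)=w_k(y|x,s,t).
\]
\end{itemize}
In \eqref{eq:lin}, receiver~2 is informed. Receiver~1 is additive: for $u=\mathsf Ax_0$, take $x^u=x+x_0$ and $y^u=y+\mathsf Bx_0$. In the same way, both receivers are additive when the states are uniform vectors and the outputs are linear functions of $(X_1,S_1,X_2,S_2)$. A deterministic receiver without interference is additive with $\mc T_k=\{0\}$, after labelling its outputs by vectors.

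\section{Two-Sided State-Dependent Interference Channels}\label{sec:main}

\subsection{Results for the Two-Sided Channel}
Call a pmf \emph{admissible} if it has the form $p(q)\prod_j p_j(s_j)\,p(x_j|s_j,q)\,w_j(y_j|x_j,s_j,t_k)$. For such a pmf, let
\begin{align*}
a_j&=I(X_j,T_k;Y_j|S_j,Q)-I(T_k;S_k|Q), & b_j&=I(X_j;Y_j|S_j,T_k,Q),\\
c_j&=I(X_j,T_k;Y_j|S_j,T_j,Q)-I(T_k;S_k|Q), & d_j&=I(X_j;Y_j|S_j,T_1,T_2,Q).
\end{align*}
Let $\mc R$ be the set of nonnegative pairs that satisfy
\begin{equation}\label{eq:region}
\begin{split}
R_1&\le\min(a_1,b_1),\\
R_2&\le\min(a_2,b_2),\\
R_1+R_2&\le\min(a_1+d_2,\ a_2+d_1,\ c_1+c_2),\\
2R_1+R_2&\le a_1+d_1+c_2,\\
R_1+2R_2&\le a_2+d_2+c_1
\end{split}
\end{equation}
for some admissible pmf. The eight quantities are averages over $q$ of continuous functions. By Carath\'eodory's theorem, $|\mc Q|\le9$ suffices and $\mc R$ is compact.

\begin{thm}\label{thm:ach}
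Fix an admissible pmf. Suppose that each receiver $j$ either is informed, or satisfies (A1) with $T_k$ uniform on $\mc T_k$ and independent of $Q$. Then every nonnegative pair satisfying \eqref{eq:region} lies in $\mc C$.
\end{thm}

\begin{thm}\label{thm:cap}
If each receiver is informed or additive, then $\mc C=\mc R$. Moreover, for every injective channel and every nonnegative $(R_1,R_2)\notin\mc R$, there is $\eta>0$ such that all codes of these rates, of any length $n$, succeed with probability less than $2^{-n\eta}$. This bound holds even if decoder $j$ is given $S_j^n$.
\end{thm}

\begin{remark}
For a deterministic channel with $T_2$ and $S_2$ constant, we have
\begin{align*}
a_1=b_1&=H(Y_1|S_1,Q), & a_2=c_2&=H(Y_2|Q)-I(T_1;S_1|Q),\\
c_1=d_1&=H(Y_1|S_1,T_1,Q), & b_2=d_2&=H(Y_2|T_1,Q).
\end{align*}
Then \eqref{eq:region} reduces to $R_1\le a_1$, $R_2\le\min(a_2,b_2)$ and $R_1+R_2\le a_2+d_1$. This is \cite[Theorem 3]{KOP}, now with a strong converse. A deterministic channel with both states constant gives the region of \cite{EC}.
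\end{remark}

\subsection{Preliminaries}
Put
\[
\nu_j=\E[-\log w_j(Y_j|X_j,S_j,T_k)],\quad \sigma_j=\E[-\log p_j(S_j)],\quad \kappa_j=\sigma_j-H(S_j|T_j,Q).
\]
For an admissible pmf, $\kappa_j=I(T_j;S_j|Q)$ and
\begin{equation}\label{eq:ent}
\begin{aligned}
a_j&=H(Y_j|S_j,Q)-\nu_j-\kappa_k, & b_j&=H(Y_j|S_j,T_k,Q)-\nu_j,\\
c_j&=H(Y_j|S_j,T_j,Q)-\nu_j-\kappa_k, & d_j&=H(Y_j|S_j,T_1,T_2,Q)-\nu_j.
\end{aligned}
\end{equation}
We take \eqref{eq:ent} as the definition for any other pmf that gives no mass to the zeros of $p_j$ and $w_j$. Each expression is a sum of conditional entropies and linear terms, so it is concave in the joint pmf. For $\rho=(\rho_1,\rho_2)\ge0$, define
\[
m_j(\rho)=\min\{a_j-\rho_k,\ b_j,\ c_j+\rho_j-\rho_k,\ d_j+\rho_j\}.
\]

\begin{lem}\label{lem:fm}
Fix an admissible pmf.
\begin{itemize}
\item[(i)] A pair satisfies \eqref{eq:region} if and only if, for some $\rho\ge0$, $R_j\le m_j(\rho)$ for both $j$.
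\item[(ii)] Replacing each $\rho_j$ by $\min\{\rho_j,H(T_j|S_j,Q)\}$ does not decrease $m_1$ or $m_2$, and makes both nonnegative.
\end{itemize}
\end{lem}

\begin{proof}
(i) The conditions on $(R,\rho)$ are $R_j\le b_j$ and
\[
(R_k-d_k)^+\le\rho_k\le a_j-R_j,\qquad \rho_k-\rho_j\le c_j-R_j .
\]
They imply $R_1+R_2\le c_1+c_2$ and
\[
(R_k-d_k)^+\le\min\{a_j-R_j,\ a_k-R_k+c_j-R_j\}.
\]
Conversely, if these hold and $R_j\le b_j$, then taking $\rho_k$ equal to this minimum gives a solution. Expanding the positive part gives \eqref{eq:region} and the bounds $R_1+R_2\le a_k+c_j$. The latter are redundant because $c_k\le a_k$.

(ii) Both $a_j-c_j$ and $b_j-d_j$ are at most $H(T_j|S_j,Q)$. Hence $m_j$ does not depend on $\rho_j$ beyond this value, while $m_k$ is nonincreasing in $\rho_j$. By injectivity, $a_j\ge c_j\ge H(T_k|Q)-\kappa_k=H(T_k|S_k,Q)$, which gives nonnegativity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ach}}
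By Lemma~\ref{lem:fm}, it suffices to show that $(m_1(\rho),m_2(\rho))\in\mc C$ whenever $r_j:=H(T_j|S_j,Q)-\rho_j\ge0$ for both $j$. Since $\mc C$ is closed, we may assume for each $j$ that $\rho_j>0$ or $r_j=0$.

\subsubsection*{Coset Generation}
Take $n$ i.i.d.\ copies of the variables. Regard $\mc T_j$ as a subset of a vector space over a prime field, using the structure in (A1) when receiver $k$ is not informed. Let $G_1,G_2$ be independent, uniformly random linear maps on the $n$-fold spaces. The target space of $G_j$ is the largest one with at most $2^{nr_j}$ elements. Put
\[
F_j=G_jT_j^n,\quad F=(F_1,F_2),\quad G=(G_1,G_2),\quad \Lambda=(Q^n,G,F).
\]
Call the resulting law $P$.

\subsubsection*{Rates with State at the Receiver}
Let $J_j=I(X_j^n;Y_j^n|S_j^n,\Lambda)$ and $B=(Y_j,S_j,Q)$. Since $F$ is a function of $(X_j^n,S_j^n,T_k^n,G)$,
\begin{align*}
J_j&\ge I(X_j^n,T_k^n;Y_j^n|S_j^n,\Lambda)-H(T_k^n|Q^n,G,F_k)\\
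&=n(a_j+\kappa_k)-I(F;Y_j^n|S_j^n,Q^n,G)-nH(T_k|Q)+H(F_k|Q^n,G)\\
&\ge n(a_j-\rho_k-r_1-r_2)+H(F|B^n,G).
\end{align*}
The last step uses $H(F|S_j^n,Q^n,G)\le nr_j+H(F_k|Q^n,G)$ and $H(T_k|Q)=\kappa_k+\rho_k+r_k$. By Lemma~\ref{lem:hash}(a) of the Appendix,
\[
\tfrac1nH(F|B^n,G)\ge\min\{r_1+r_2,\ r_j+H(T_k|B),\ r_k+H(T_j|B),\ H(T_1,T_2|B)\}-o(1).
\]
Add $a_j-\rho_k-r_1-r_2$ to the four entries. Since $T_k$ is independent of $(X_j,S_j)$ given $Q$, the results are
\begin{align*}
&a_j-\rho_k,\\
&a_j+\kappa_k-I(T_k;Y_j|S_j,Q)=b_j,\\
&a_j-I(T_j;Y_j|S_j,Q)+\rho_j-\rho_k=c_j+\rho_j-\rho_k,\\
&a_j+\kappa_k-I(T_1,T_2;Y_j|S_j,Q)+\rho_j=d_j+\rho_j.
\end{align*}
Therefore $J_j\ge n\,m_j(\rho)-o(n)$.

\subsubsection*{Choice of the Multicoding Variable}
We choose a function $U_j$ of $(X_j^n,S_j^n,G)$ such that
\begin{equation}\label{eq:gp}
I(U_j;Y_j^n|\Lambda)-I(U_j;S_j^n|\Lambda)=J_j .
\end{equation}
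If receiver $j$ is informed, $U_j=(X_j^n,S_j^n)$ has this property.

Otherwise, let $\mc K\subseteq\mc T_k^n$ be the kernel of $G_k$, and let $U_j$ be the coset $V_j^n+\mc K$. Given $\Lambda$, the sequence $T_k^n$ is uniform on a known coset of $\mc K$ and independent of $(X_j^n,S_j^n)$. Hence, given $\Lambda$, the cosets $Y_j^n+\mc K$ and $U_j$ determine each other. The left side of \eqref{eq:gp} is therefore $H(U_j|S_j^n,\Lambda)$. Also, given $(X_j^n,S_j^n,\Lambda)$, the output is uniform on its coset. Thus
\[
J_j=\big[H(U_j|S_j^n,\Lambda)+\E\log|\mc K|\big]-\E\log|\mc K|,
\]
which proves \eqref{eq:gp}.

\subsubsection*{Encoding and Decoding}
We now turn $\Lambda$ into a time-sharing variable. Define a law $P'$ as follows. The variables $Q^n,G,S_1^n,S_2^n$ are as before, and $F_1,F_2$ are uniform and independent of them and of each other. Encoder $j$ draws $X_j^n$ from $P(x_j^n|s_j^n,q^n,g_j,f_j)$, or arbitrarily where this is undefined. The channel and the functions $U_j$ are unchanged.

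Under both laws, the triples $(G_j,S_j^n,F_j)$, $j=1,2$, are independent given $Q^n$. By Lemma~\ref{lem:hash}(b), the total variation distance between $P$ and $P'$ therefore tends to zero.

The variable $G$ has the same marginal under both laws. For fixed $G$, all other variables take $2^{O(n)}$ values. Laws on a set $\mc A$ at total variation distance $\tau$ have entropies within $\tau\log|\mc A|+1$. Applying this for each value of $G$ and averaging, we find that the left side of \eqref{eq:gp} changes by $o(n)$.

Under $P'$, the variable $\Lambda$ is independent of the states, and the two users are independent given $\Lambda$. Lemma~\ref{lem:gp} of the Appendix, applied to the $n$-fold channel, now gives the rates $m_j(\rho)-o(1)$.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:cap}}
\emph{Achievability.}
Fix an admissible pmf, and suppose that receiver $j$ is additive. For $u\in\mc T_k$, apply the permutations of (A2) to $(X_k,S_k,Y_k)$ and add $u$ to $Y_j$. The new pmf is admissible and has the same eight quantities, since we have only relabelled variables.

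Average these pmfs over $u$. The average is admissible, because only $p(x_k|s_k,q)$ varies with $u$. It makes $T_k$ uniform and independent of $Q$. By concavity of \eqref{eq:ent}, none of the eight quantities decreases. The law of $(X_j,S_j,Q)$ is unchanged, so we may do this for each additive receiver in turn. Theorem~\ref{thm:ach} then gives $\mc R\subseteq\mc C$.

\emph{Converse.}
Consider a code that succeeds with probability at least $2^{-n\eta}$, where decoder $j$ may use $S_j^n$. Let $P$ be the law of $\Omega=(M_1,M_2,S_1^n,S_2^n,Y_1^n,Y_2^n)$, and let $\tilde P$ be $P$ conditioned on success. Then $D(\tilde P\|P)\le n\eta$. Information quantities below are computed under $\tilde P$.

Put $A_j=(X_j,S_j)$. The sequences $A_1^n,A_2^n$ are independent under $P$, so $I(A_1^n;A_2^n)\le n\eta$. Start with an empty list $W$. While some $i$ has $I(A_{1i};A_{2i}|W)>\sqrt\eta$, append $(A_{1i},A_{2i})$ to $W$. By the chain rule, each step lowers $I(A_1^n;A_2^n|W)$ by more than $\sqrt\eta$. There are thus at most $n\sqrt\eta$ steps. Setting $\delta=\eta+\sqrt\eta\,(1+\log|\mc A_1||\mc A_2|)$, we get
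\begin{equation}\label{eq:div}
D(\tilde P_{\Omega|W}\|P\,|\,\tilde P_W)=D(\tilde P\|P)+H(W)\le n\delta .
\end{equation}

Let $Q=(\iota,W)$, where $\iota$ is an independent uniform time index. Define the single-letter variables as the $\iota$th letters, and define $a_j,b_j,c_j,d_j$ by \eqref{eq:ent}. By construction, $I(A_1;A_2|Q)\le\delta$. Data processing and the chain rule for divergence, applied to \eqref{eq:div}, give
\begin{align}
H(M_j|S_j^n,W)&\ge n(R_j-\delta),\label{eq:c1}\\
I(T_k^n;M_j,S_j^n|W)&\le n\delta,\label{eq:c2}\\
H(S_j^n|W)&\ge n(\sigma_j-\delta),\label{eq:c3}\\
H(Y_j^n|M_1,M_2,S_1^n,S_2^n)&\ge n(\nu_j-\delta).\label{eq:c4}
\end{align}

Let $\rho_j=\frac1nH(T_j^n|S_j^n,W)$. By \eqref{eq:c3},
\[
H(T_k^n|W)=n\rho_k+H(S_k^n|W)-H(S_k^n|T_k^n,W)\ge n(\rho_k+\kappa_k-\delta).
\]
By injectivity, \eqref{eq:c2} and \eqref{eq:c4},
\[
H(Y_j^n|M_j,S_j^n,W)=H(T_k^n,Y_j^n|M_j,S_j^n,W)\ge H(T_k^n|W)+n(\nu_j-2\delta).
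\]
Finally, conditioning on none, one or both of $T_k^n$ and $T_j^n$ gives
\[
H(Y_j^n|S_j^n,W)\le\min\left\{
\begin{array}{l}
nH(Y_j|S_j,Q),\\
nH(Y_j|S_j,T_k,Q)+H(T_k^n|W),\\
nH(Y_j|S_j,T_j,Q)+n\rho_j,\\
nH(Y_j|S_j,T_1,T_2,Q)+n\rho_j+H(T_k^n|W).
\end{array}\right.
\]
The last three displays together yield
\begin{equation}\label{eq:outer}
I(M_j;Y_j^n|S_j^n,W)\le n\,(m_j(\rho)+3\delta).
\end{equation}
Under $\tilde P$, the message $M_j$ is a function of $(Y_j^n,S_j^n)$. So \eqref{eq:c1} gives $R_j\le m_j(\rho)+4\delta$.

It remains to pass to an admissible pmf. Take the one with the same $p(q)$ and $p(x_j|s_j,q)$, chosen arbitrarily where undefined. The divergence of the law of $(Q,A_1,A_2,Y_j)$ from its admissible counterpart is
\[
I(A_1;A_2|Q)+\sum_{l=1}^2\big[\sigma_l-H(S_l|Q)\big]+\nu_j-H(Y_j|A_1,A_2,Q).
\]
This is at most $4\delta$, by \eqref{eq:c3}, \eqref{eq:c4} and subadditivity of entropy. Each quantity in \eqref{eq:ent} is the average over $q$ of a fixed continuous function on a compact simplex. By Pinsker's inequality, the replacement changes it by an amount that vanishes with $\eta$, uniformly in $n$ and $|\mc Q|$.

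Lemma~\ref{lem:fm} now shows that $((R_1-\epsilon)^+,(R_2-\epsilon)^+)\in\mc R$, where $\epsilon\to0$ as $\eta\to0$. Since $\mc R$ is closed, this is impossible for small $\eta$ when $(R_1,R_2)\notin\mc R$.\hfill\IEEEQED

\begin{remark}\label{rem:weak}
Under $P$ itself, \eqref{eq:c2}--\eqref{eq:c4} hold with $W$ constant and $\delta=0$. Thus any pair of encoders satisfies $I(M_j;Y_j^n|S_j^n)\le n\,m_j(\rho)$ for both $j$, for some $\rho\ge0$ and the admissible pmf in which $Q$ is the time index.
\end{remark}

\subsection{Example: Defects and Binary Interference}
Let $Y_1=V\oplus X_2$ and $Y_2=X_2$ be binary. The state $S$, known to encoder~1, sets $V=0$ or $V=1$ with probability $\lambda/2$ each, and $V=X_1$ otherwise. Here $0<\lambda<1$. Theorem~\ref{thm:cap} gives the capacity region
\[
R_1\le1-\lambda,\qquad R_1+R_2\le1 .
\]

Compare this with the usual i.i.d.\ scheme, which uses a Gelfand--Pinsker variable $U_1$ at encoder~1 and a cloud center $U_2$ at encoder~2. Its rates satisfy
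\begin{align*}
R_1&\le I(U_1;Y_1|U_2,Q)-I(U_1;S|Q),\\
R_1+R_2&\le I(U_1,U_2;Y_1|Q)-I(U_1;S|Q)+H(X_2|U_2,Q)\\
&=H(Y_1|Q)-I(V;Y_1|U_1,U_2,Q)-I(U_1;S|Q).
\end{align*}
A sum rate of $1$ requires both subtracted terms to vanish. If $I(U_1;S|Q)=0$, then $V$ takes both values given any $(u_1,q)$. Then $I(V;Y_1|U_1,U_2,Q)=0$ forces $X_2$ to be uniform given $(U_2,Q)$, so $R_1=0$. Hence no choice of auxiliaries attains a point with $R_1>0$ on the line $R_1+R_2=1$.

\section{Channels Outside the Class}\label{sec:limits}

\subsection{Results for General Injective Channels}
The first result shows that the vector space in (A1) cannot be replaced by an abelian group.

\begin{thm}\label{thm:z4}
Let $X_1,S_1\in\{0,1\}$ with $S_1$ uniform, let $X_2\in\mathbb Z_4$, and let
\[
Y_1=2X_1+S_1+X_2 \pmod 4,\qquad Y_2=X_2 .
\]
Then $(1,1)\in\mc R$, but every pair in $\mc C$ satisfies $5R_1+3R_2\le7$.
\end{thm}

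The second shows that injectivity alone gives no simplification once states are present.

\begin{thm}\label{thm:univ}
Consider any two-user DM-IC without state, with capacity region $\mc C_0$, and let $\epsilon>0$.
\begin{itemize}
\item[(a)] There is a deterministic injective channel for which $\mc C_0\subseteq\mc C\subseteq\mc C_0+[0,\epsilon]^2$.
\item[(b)] Suppose that $Y_2=X_2$ in the given DM-IC. Then there are an integer $L$ and a deterministic injective channel with $S_2$ and $T_1$ constant for which the same inclusions hold with $\mc C$ replaced by $\{(R_1,R_2)\ge0:(R_1,R_2+\log L)\in\mc C\}$.
\end{itemize}
\end{thm}

\begin{remark}
The channel in (b) is a Z-channel as in \cite{KOP}, but with the state at the user that suffers the interference. It already captures the channels of \cite{NXY}, for which the Han--Kobayashi region is not optimal.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:z4}}
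Uniform inputs and $\rho=(0,1)$ give $m_1=m_2=1$, so $(1,1)\in\mc R$.

For the upper bound, take codes with vanishing error probability. Put $V=2X_1^n+S_1^n$ and $T=X_2^n$, and let $V'$ be a conditionally independent copy of $V$ given $M_1$. All information quantities in this proof are conditioned on $M_1$, so that $H(V)=n$. Let $h=H(V+T)$ and $\tau=H(T)$. Fano's inequality gives
\[
h\le n(2-R_1)+o(n),\qquad \tau\ge nR_2-o(n).
\]

We use two standard inequalities for independent variables in an abelian group, the Kaimanovich--Vershik inequality and Ruzsa's triangle inequality (see \cite{Tao}):
\begin{align}
H(A+B+C)+H(B)&\le H(A+B)+H(B+C),\label{eq:kv}\\
H(A-C)+H(B)&\le H(A+B)+H(B+C).\nonumber
\end{align}
They show that $H(V+T+V')$ and $H(V-V')$ are both at most $2h-\tau$.

Each of the pairs $(V+T+V',V-V')$ and $(T,V)$ determines $T+2V$, and together they determine $(T,V,V')$. Submodularity of entropy gives
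\[
H(T+2V)+\tau+2n\le2(2h-\tau)+\tau+n .
\]
Now $2V=2S_1^n$ is uniform on $\{0,2\}^n$, so $H(T+2V)=n+H(T\bmod2)$. Also,
\[
h-\tau=I(V;V+T)\ge I(V;(V+T)\bmod2)=n-H(T\bmod2).
\]
Combining these gives $2n-h+\tau\le4h-2\tau-n$, that is, $3n+3\tau\le5h$. The Fano bounds complete the proof.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:univ}}
We manufacture noise that neither encoder can predict. One user holds a long random table and the other chooses which entry is read. The device is similar to Maurer's bounded-storage cipher \cite{Mau}.

\subsubsection*{Construction}
Write the outputs of the given DM-IC as $\psi_j(X_1,X_2,E_j)$, where $E_j$ is finite-valued noise. Identify $\mc X_k$ with a cyclic group. A \emph{cell} for receiver $j$ is a pair $(E,\Pi)$, where $E$ has the law of $E_j$ and $\Pi$ is an independent uniform element of $\mc X_k$.

For (a), the state $S_j$ consists of a table of $L$ independent cells and an independent uniform pointer $N_j\in[1:L]$. Let $T_j=(X_j,N_j)$. Receiver $j$ observes
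\begin{equation}\label{eq:table}
\big(N_k,\ \psi_j(X_1,X_2,E),\ X_k+\Pi\big),
\end{equation}
where $(E,\Pi)$ is cell $N_k$ of the table in $S_j$. This channel is deterministic and injective.

For (b), the state $S_1$ is the table alone. User~2 has input $T_2=(X_2,N_2)$, which its receiver observes exactly. Receiver~1 observes \eqref{eq:table}, and $N_1$ is taken to be constant.

\emph{Achievability.}
Use a code for the given DM-IC and ignore the states. In (b), send $\log L$ further bits per symbol through $N_2$. This proves the first inclusion in both parts.

\emph{Converse.}
Take codes with vanishing error probability. Let $N=(N_1^n,N_2^n)$ and $\Xi=(M_1,M_2,X_1^n,X_2^n,N)$. Let $\Gamma^n$ be the cells read at receiver~1. We first show that $\theta:=\frac1nI(\Gamma^n;\Xi)$ is small.

Order the $nL$ cells $C_{il}$ of user~1 lexicographically, and put
\[
e_{il}=I(C_{il};X_1^n\,|\,M_1,N_1^n,\text{earlier cells}).
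\]
Then $\sum_{i,l}e_{il}\le n\log|\mc X_1|$. The cells are independent of each other and of $(M_1,N_1^n)$. So for any fixed $l_1,\dots,l_n$, the chain rule gives
\[
I(C_{1l_1},\dots,C_{nl_n};M_1,N_1^n,X_1^n)\le\sum_ie_{il_i}.
\]
The pair $(M_2,S_2^n)$ determines $(X_2^n,N_2^n)$ and is independent of the variables of user~1. The sequence $\Gamma^n$ is i.i.d.\ and independent of this pair. Conditioning on the pair, we obtain
\[
n\theta\le\sum_{i,l}\Pr\{N_{2i}=l\}\,e_{il}.
\]
In (a), this gives $\theta\le(\log|\mc X_1|)/L$, and the same argument applies to receiver~2.

In (b), Fano's inequality gives $H(X_2^n,N_2^n)\ge n(R_2+\log L)-o(n)$. Hence
\begin{equation}\label{eq:ptr}
H(X_2^n|N)\ge nR_2-o(n),\qquad \sum_iH(N_{2i})\ge n\log\frac{L}{|\mc X_2|}-o(n).
\end{equation}
Let $\pi_i$ be the total mass of the values of $N_{2i}$ whose probability exceeds $L^{-1/2}$. There are at most $\sqrt L$ such values, so $H(N_{2i})\le1+(1-\pi_i/2)\log L$. With \eqref{eq:ptr}, this bounds the average of the $\pi_i$. Since also $e_{il}\le H(C_{11})$,
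\[
\theta\le\frac{\log|\mc X_1|}{\sqrt L}+\frac{2(1+\log|\mc X_2|)\,H(C_{11})}{\log L}+o(1).
\]
In both parts, then, $\theta$ can be made as small as we wish by the choice of $L$.

Marton's inequality \cite{Mar} states that a law at divergence $n\theta$ from a product law on $n$ letters can be coupled with it at expected Hamming distance at most $n\sqrt\theta$. Apply it for each value of $\Xi$ and use Jensen's inequality. We obtain i.i.d.\ cells $\tilde\Gamma^n$, independent of $\Xi$, that differ from $\Gamma^n$ in at most $n\sqrt\theta$ places on average.

Evaluate \eqref{eq:table} with these cells. The pointer is unchanged, and the other two components have alphabets that do not depend on $L$. By Fano's inequality, the true output has entropy at most $n\epsilon$ given the modified output, once $\theta$ is small enough. In the modified output, the third component is independent noise. The second is the output $\tilde Y_1^n$ of the given DM-IC. Therefore
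\[
nR_1\le I(X_1^n;\tilde Y_1^n|N)+n\epsilon+o(n).
\]
The corresponding bound on $R_2$ follows by symmetry in (a), and from \eqref{eq:ptr} in (b).

The inputs $X_1^n,X_2^n$ are independent given $N$. For each value of $N$, the two normalized mutual informations are thus achievable on the given DM-IC by treating interference as noise. Convexity and closedness of $\mc C_0$ give the second inclusion.\hfill\IEEEQED

\section{Extension to Gaussian Channels}\label{sec:gauss}

\subsection{Result for the Gaussian Channel}
Consider the real channel
\begin{equation}\label{eq:gauss}
Y_1=\varphi_1(X_1,S)+\gamma_1X_2+Z_1,\qquad Y_2=\varphi_2(X_1,S)+\gamma_2X_2+Z_2 .
\end{equation}
The noises are standard Gaussian, $\gamma_j\ge0$, and $X_2$ has average power at most $1$. The alphabets of $X_1$ and $S$ are finite, the functions $\varphi_j$ are arbitrary, and only encoder~1 knows the i.i.d.\ state $S^n$. This covers fading and on/off links for user~1, as well as additive states.

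Let $\mu=\max(1,\gamma_1)$. Put $\ell=1$ if $\gamma_1\le1$. Otherwise let $\ell$ be a prime in $(\gamma_1,2\gamma_1]$, which exists by Bertrand's postulate. For $\xi\in[0,\ell/\mu)$, define
\[
V_1=\fl{\varphi_1(X_1,S)},\quad T_1=\fl{\varphi_2(X_1,S)},\quad T_2=\fl{\gamma_1\xi},\quad V_2=\fl{\gamma_2\xi},
\]
and consider the deterministic channel
\[
Y_1^\circ=\big(\fl{V_1/\ell},\ (V_1+T_2)\bmod\ell\big),\qquad Y_2^\circ=V_2+T_1 .
\]
The input of user~2 is the pair $(T_2,V_2)$, which takes finitely many values. Let $\mc R^\circ$ be the region \eqref{eq:region} for this channel, with $\xi$ uniform and independent of $Q$, and with $p(q)p(x_1|s,q)$ arbitrary.

\begin{thm}\label{thm:gauss}
If $(R_1,R_2)$ lies in either $\mc R^\circ$ or the capacity region of \eqref{eq:gauss}, then $((R_1-3.6)^+,(R_2-3.6)^+)$ lies in the other.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:gauss}}
For an integer variable $K$ and a real variable $Y$, adding a uniform dither to $K$ and using the Gaussian entropy bound gives
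\begin{equation}\label{eq:maxent}
H(K|Y)\le\tfrac12\log\big(2\pi e\,(\Var(K-Y)+\tfrac1{12})\big).
\end{equation}

\emph{Achievability.}
After labelling the values of $\fl{V_1/\ell}$ by vectors, receiver~1 of the deterministic channel satisfies (A1), and $T_2$ is uniform. Receiver~2 is informed. By Theorem~\ref{thm:ach}, $\mc R^\circ$ is achievable on that channel.

Use such a code on \eqref{eq:gauss} with $X_2=\xi-1\in[-1,1)$. Let $K_1=V_1+T_2$ and $K_2=V_2+T_1$. Then $Y_j+\gamma_j-K_j$ is the sum of $Z_j$ and an independent term in $[0,2)$, so its variance is at most $2$. By \eqref{eq:maxent}, $H(K_j|Y_j)<2.6$ for each letter. The output $Y_j^\circ$ is determined by $K_j$ and at most one carry bit. Thus $I(M_j;Y_j^n)\ge n(R_j-3.6)-o(n)$. Independent outer random codes achieve these rates.

\emph{Converse.}
Given a code for \eqref{eq:gauss}, put $T_2'=\fl{\gamma_1X_2}$ and $V_2'=\fl{\gamma_2X_2}$. Consider the injective channel $Y_1'=V_1+T_2'$, $Y_2'=V_2'+T_1$, whose alphabets are finite for the given code. Each $Y_j-Y_j'$ has variance at most $2$, so
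\[
I(M_j;Y_j^n|Y_j'^n)\le h(Y_j^n-Y_j'^n)-h(Z_j^n)\le n/2,
\]
where $h$ is differential entropy. By Fano's inequality and Remark~\ref{rem:weak}, $R_j\le m_j'(\rho)+\frac12+o(1)$. Primes refer to the channel just defined, under a pmf with $\E X_2^2\le1$.

We show that each primed quantity exceeds its counterpart in $\mc R^\circ$, for the same $p(q)p(x_1|s,q)$, by at most $3$. By Lemma~\ref{lem:fm} and closedness of $\mc R^\circ$, this finishes the proof.

At receiver~1, the quantities $b_1,d_1$ agree. The standard deviation of $(V_1\bmod\ell)+T_2'$ is at most $\frac{\ell-1}2+\gamma_1+\frac12\le\frac32\ell$. By \eqref{eq:maxent},
\[
a_1'\le H(\fl{V_1/\ell}\,|\,S,Q)+\log\ell+3=a_1^\circ+3 .
\]
The same argument, with $T_1$ added to the conditioning, handles $c_1$.

At receiver~2, the term $\kappa_1$ is the same in both channels. Let $(T_2,V_2)$ be independent of the code variables. For $a_2$ and $b_2$, set $C=Q$ and $\beta=\max(1,\gamma_2)$. For $c_2$ and $d_2$, set $C=(Q,T_2',T_2)$ and $\beta=\max(1,\gamma_2/\mu)$. We claim that in both cases
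\[
\Pr\{V_2=v\,|\,C\}\le1/\beta,\qquad \Var(V_2|C)\le\beta^2,\qquad \E\Var(V_2'|C)\le\tfrac94\beta^2 .
\]
Indeed, given $C$, the variable $\gamma_2\xi$ is uniform on an interval. In the first case this interval starts at $0$ and has length between $\gamma_2$ and $2\gamma_2$. In the second it has length $\gamma_2/\mu$. This gives the first two bounds. The third follows from $\Var(V_2')\le(\gamma_2+\frac12)^2$, except in the second case with $\gamma_1>1$. There, $T_2'$ confines $\gamma_2X_2$ to an interval of length at most $\beta$, which suffices.

Let $B$ be $T_1$ or $0$. Given $C$, the variables $B,V_2,V_2'$ are independent. By \eqref{eq:kv}, and by \eqref{eq:maxent} with Jensen's inequality,
\begin{align*}
H(B+V_2'|C)&\le H(B+V_2+V_2'|C)\\
&\le H(B+V_2|C)+H(V_2+V_2'|C)-H(V_2|C)\\
&\le H(B+V_2|C)+\tfrac12\log\big(2\pi e(1+\tfrac94+\tfrac1{12})\big).
\end{align*}
The last term is less than $3$. The two choices of $B$ and of $C$ cover $a_2,b_2,c_2,d_2$.\hfill\IEEEQED

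\section{Discussion}\label{sec:disc}
In the Z-channel of \cite{KOP}, giving the state to receiver~1 does not enlarge the capacity region. Theorem~\ref{thm:cap} shows that this remains true when a linear user interferes with that receiver, provided the interfering codebook has a coset structure.

We do not give a formula for all injective deterministic channels with states. Theorem~\ref{thm:z4} shows that $\mc R$ is not such a formula, and Theorem~\ref{thm:univ} shows that any such formula would determine the capacity region of the general DM-IC. Our sufficient condition is not claimed to be necessary. The exact region of the channel in Theorem~\ref{thm:z4} is left open, as are correlated states and a noisy uninformed receiver in the Z-channel.

\appendix[Hashing and Multicoding Lemmas]

\begin{lem}\label{lem:hash}
Let $(T_1^n,T_2^n,B^n)$ be i.i.d., with each $T_j$ in a finite vector space. Let $G_1,G_2$ be uniformly random linear maps, independent of each other and of these sequences. Suppose that $G_j$ maps into a space $\mc F_j$ with $nr_j-O(1)\le\log|\mc F_j|\le nr_j$. Put $F_j=G_jT_j^n$.
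\begin{itemize}
\item[(a)] $H(F_1,F_2|B^n,G_1,G_2)$ is at least
\[
n\min\{r_1+r_2,\ r_1+H(T_2|B),\ r_2+H(T_1|B),\ H(T_1,T_2|B)\}-o(n).
\]
\item[(b)] If $r_j<H(T_j|B)$ or $r_j=0$, the law of $(G_j,B^n,F_j)$ is within total variation $o(1)$ of the law in which $F_j$ is uniform and independent of $(G_j,B^n)$.
\end{itemize}
\end{lem}

\begin{proof}
Two distinct sequences have the same image under $G_j$ with probability $1/|\mc F_j|$. Part (b) is the leftover hash lemma \cite{HILL}, applied after discarding the pairs $(t_j^n,b^n)$ that are not typical.

For (a), fix $(t_1^n,t_2^n,b^n)$. Averaged over the maps, the probability given $b^n$ of the hash value $(G_1t_1^n,G_2t_2^n)$ is at most
\[
\frac1{|\mc F_1||\mc F_2|}+\frac{p(t_2^n|b^n)}{|\mc F_1|}+\frac{p(t_1^n|b^n)}{|\mc F_2|}+p(t_1^n,t_2^n|b^n).
\]
By Jensen's inequality, the entropy in (a) is at least the expectation of minus the logarithm of this sum. The sum is at most four times its largest term. For each term, minus its logarithm divided by $n$ converges in $L^1$ to the corresponding entry of the minimum, by the law of large numbers.
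\end{proof}

\begin{lem}\label{lem:gp}
For any pmf $p(\lambda)\prod_jp_j(s_j)p(u_j,x_j|s_j,\lambda)$, the pair with coordinates
\[
\big[I(U_j;Y_j|\Lambda)-I(U_j;S_j|\Lambda)\big]^+
\]
lies in $\mc C$.
\end{lem}

\begin{proof}
This is Gelfand--Pinsker coding with interference treated as noise. Since $\mc C$ is convex and closed under decreasing the rates, we may take $\Lambda$ constant.

Encoder $j$ draws $2^{nR_j'}$ i.i.d.\ words $U_j^n$ per message, with $R_j'>I(U_j;S_j)$. It selects the first word for its message that is jointly typical with $S_j^n$, or the first word if there is none. It then draws $X_j^n$ from $\prod p(x_j|u_j,s_j)$. By the covering lemma \cite[Ch.~3]{EK}, each selected triple $(U_j^n,S_j^n,X_j^n)$ is typical with high probability.

Averaged over the codebooks, the two triples are independent, and each is exchangeable in time. Their joint type is therefore close to the product of their types with high probability, and the outputs are then jointly typical with them. The words of the other messages are independent of $Y_j^n$. By the packing lemma \cite[Ch.~3]{EK}, decoding succeeds if $R_j+R_j'<I(U_j;Y_j)$. A user of rate zero needs no decoding. Fixing the codebooks and the encoders' randomness gives a deterministic code.
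\end{proof}

\end{document}
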